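\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{exm}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\tM}{\widetilde M}
\newcommand{\eps}{\varepsilon}
\newcommand{\hp}{\mathrm{h}_{\mathrm{pol}}}
\newcommand{\hto}{\mathrm{h}_{\mathrm{top}}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\inj}{inj}

\begin{document}

\title[Volume of balls and polynomial entropy]{Volume of balls and polynomial entropy:\\ a short proof of Labrousse's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Labrousse proved that the degree of volume growth in the universal cover of a compact Riemannian manifold exceeds the polynomial entropy of the geodesic flow by at most one. We obtain this theorem from a single inclusion: a ball of radius $r$ in the cover lies in a union of tubes of length $r$, one for each dynamical ball. The resulting volume bound is explicit and holds for every $r$. It also contains Manning's classical inequality.
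\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout, $(M,g)$ is a smooth, compact, connected Riemannian manifold of positive dimension, without boundary. We write $\phi=(\phi_t)_{t\in\R}$ for its geodesic flow on the unit tangent bundle $SM$, and $\tM$ for its universal Riemannian cover. The open ball of $\tM$ with center $x$ and radius $r$ is denoted by $B(x,r)$.

\subsection{Entropies and volume growth}
Dinaburg \cite{Di} showed that exponential growth of $\pi_1(M)$ forces the topological entropy $\hto(\phi)$ to be positive. Manning \cite{Man} then proved the inequality
\begin{equation}\label{eq:manning}
\limsup_{r\to\infty}\frac{\log\Vol B(x,r)}{r}\leq\hto(\phi).
\end{equation}
At the polynomial scale, the role of $\hto$ is played by the \emph{polynomial entropy} $\hp$ (see \cite{Mar} and Section~\ref{sec:entropy}), and that of the left-hand side by
\[
\tau(M)=\limsup_{r\to\infty}\frac{\log\Vol B(x,r)}{\log r}\in[0,+\infty].
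\]
The two are related by the main theorem of \cite{Lab}.

\begin{thm}[Labrousse]\label{thm:main}
The geodesic flow $\phi$ on $SM$ satisfies
\[
\tau(M)\leq\hp(\phi)+1.
\]
\end{thm}

We give a shorter proof of this statement. It rests on the estimate
\[
\Vol B(x,r)\leq C\,(1+r)\,G_r(\eps)\qquad\text{for all } r>0,
\]
where $G_r(\eps)$ counts the dynamical balls of length $r$ and of a small fixed radius $\eps$ needed to cover $SM$ (Proposition~\ref{prop:tubes}). The geodesics that leave $x$ with initial vector in a given dynamical ball stay in one thin tube up to time $r$, and such a tube has volume at most $C(1+r)$. The term $+1$ in Theorem~\ref{thm:main} thus comes from the length of the tube.

\subsection{Relation to earlier proofs}
The only earlier proof of Theorem~\ref{thm:main} known to us is that of \cite[\S3.2]{Lab}. It follows Manning's method, for which see also \cite{KH} and \cite[\S3.1]{KOS}. One cuts the ball into thin annuli and takes a maximal separated set in each. Minimizing geodesics turn this set into a dynamically separated set in $S\tM$, which is projected to $SM$. One then compares separated sets with coverings, and returns from annuli to balls by a summation.

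Our argument runs in the opposite direction. It starts from the covering that defines the entropy, and uses whole geodesic segments instead of their endpoints. As a result it needs no annuli, no separated sets, no comparison of packing and covering numbers, no distance on $S\tM$ and no summation of asymptotic estimates. We keep one step from Manning's method, in the form used in \cite{Lab}: by the intermediate value theorem, two curves of $\tM$ with the same origin stay close as long as their projections do.

Related ideas appear elsewhere. Cavallucci \cite{Cav} compares covering numbers of balls with dynamical covering numbers at the exponential scale, under an assumption of nonpositive curvature. The linear growth of the volume of a tube is used in \cite[\S4.2]{KOS} to bound a local entropy on surfaces. An elementary proof of \eqref{eq:manning} for Finsler metrics is given in \cite[Appendix~A]{AASS}. Finally, Frauenfelder, Labrousse and Schlenk \cite{FLS} use Floer homology to obtain an analogous lower bound for Reeb flows. It concerns the slow volume growth of the flow, an invariant different from $\hp$.

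Section~\ref{sec:entropy} contains the definitions and Section~\ref{sec:volume} the proof. We do not revisit the computations of \cite{Lab} for tori of revolution.

\section{Polynomial entropy}\label{sec:entropy}

Fix any distance $d$ that induces the topology of $SM$. For $r>0$, set
\[
d_r(v,w)=\max_{0\leq t\leq r}d(\phi_t(v),\phi_t(w)).
\]
A ball for $d_r$ is called a \emph{dynamical ball} of length $r$. Let $G_r(\eps)$ be the least number of such balls of radius $\eps$ whose union is $SM$. It is finite by compactness.

\begin{Def}
The \emph{polynomial entropy} and the \emph{topological entropy} of $\phi$ are
\[
\hp(\phi)=\sup_{\eps>0}\,\limsup_{r\to\infty}\frac{\log G_r(\eps)}{\log r},
\qquad
\hto(\phi)=\sup_{\eps>0}\,\limsup_{r\to\infty}\frac{\log G_r(\eps)}{r}.
\]
\end{Def}

Any two admissible distances $d$ are uniformly equivalent, so both numbers are independent of this choice.

\section{Volume growth of balls and coverings by tubes}\label{sec:volume}

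\subsection{Notation and choice of scales}
We use the following notation.
\begin{itemize}
\item $\pi:SM\to M$ is the footpoint map and $p:\tM\to M$ is the covering map.
\item $d_M$ and $d_{\tM}$ are the distances defined by $g$ and by its lift.
\item $\delta=\frac14\inj(M)>0$, where $\inj(M)$ is the injectivity radius.
\end{itemize}
Since $B(x,r)\subset B(y,r+d_{\tM}(x,y))$ for all $x,y\in\tM$, the number $\tau(M)$ does not depend on the center of the balls.

A minimizing geodesic of $\tM$ of length less than $4\delta$ projects to a geodesic of $M$ of the same length. The latter is shorter than $\inj(M)$, so it is minimizing as well. Hence
\begin{equation}\label{eq:isom}
d_{\tM}(a,b)<4\delta\quad\Longrightarrow\quad d_M(p(a),p(b))=d_{\tM}(a,b).
\end{equation}
Since $\pi$ is uniformly continuous, we can fix $\eps>0$ such that
\begin{equation}\label{eq:eps}
d(v,w)\leq2\eps\quad\Longrightarrow\quad d_M(\pi(v),\pi(w))<\delta.
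\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{prop}\label{prop:tubes}
For all $x\in\tM$ and all $r>0$,
\[
\Vol B(x,r)\leq\Vol(M)\Bigl(1+\frac r\delta\Bigr)\,G_r(\eps).
\]
\end{prop}

\begin{proof}
Let $S\subset SM$ be the fiber over $p(x)$. For $v\in S$, let $c_v$ be the lift starting at $x$ of the geodesic $t\mapsto\pi(\phi_t(v))$. Cover $SM$ by $G_r(\eps)$ balls of radius $\eps$ for $d_r$, and choose one vector of $S$ in each ball that meets $S$. These vectors form a set $F$ with $\Card F\leq G_r(\eps)$. We claim that
\begin{equation}\label{eq:cover}
B(x,r)\subset\bigcup_{v\in F}\ \bigcup_{k=0}^{\lfloor r/\delta\rfloor}B\bigl(c_v(k\delta),2\delta\bigr).
\end{equation}

By the Hopf--Rinow theorem, any point of $B(x,r)$ can be written $c_w(s)$ with $w\in S$ and $0\leq s\leq r$. Take $v\in F$ with $d_r(v,w)\leq2\eps$. The continuous function $f(t)=d_{\tM}(c_v(t),c_w(t))$ vanishes at $0$. It never takes the value $\delta$ on $[0,r]$: otherwise \eqref{eq:isom} would give $d_M(\pi(\phi_t(v)),\pi(\phi_t(w)))=\delta$ for some $t\in[0,r]$, against \eqref{eq:eps}. So $f(s)<\delta$, and for $k=\lfloor s/\delta\rfloor$ we get
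\[
d_{\tM}(c_w(s),c_v(k\delta))\leq f(s)+(s-k\delta)<2\delta.
\]
This proves \eqref{eq:cover}.

By \eqref{eq:isom}, the local isometry $p$ is injective on every open ball of radius $2\delta$, so such a ball has volume at most $\Vol(M)$. There are at most $(1+r/\delta)\,G_r(\eps)$ of them in \eqref{eq:cover}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take logarithms in Proposition~\ref{prop:tubes}, divide by $\log r$ and let $r\to\infty$:
\[
\tau(M)\leq1+\limsup_{r\to\infty}\frac{\log G_r(\eps)}{\log r}\leq1+\hp(\phi).\qedhere
\]
\end{proof}

\begin{rem}
Dividing by $r$ instead of $\log r$ gives Manning's inequality \eqref{eq:manning}. Moreover, the proof uses only the balls that meet $S$, so $G_r(\eps)$ may be replaced in Proposition~\ref{prop:tubes} by the number of dynamical balls needed to cover this single fiber.
\end{rem}

\begin{exm}\textbf{Tori.}
We recover the observation of \cite{Lab} that flat metrics minimize the polynomial entropy on $\T^\ell$. Any metric on $\T^\ell$ lifts to a metric on $\R^\ell$ that is bounded above and below by positive multiples of the Euclidean one. Hence $\tau(\T^\ell)=\ell$, and Theorem~\ref{thm:main} gives $\hp(\phi)\geq\ell-1$.

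For a flat metric, $SM=\T^\ell\times\mathbb S^{\ell-1}$ and $\phi_t(q,u)=(q+tu,u)$. If $d$ is the sum of the distances on the two factors, then
\[
d_r\bigl((q,u),(q',u')\bigr)\leq d_M(q,q')+(1+r)\,|u-u'|.
\]
Given $\eta>0$, take the product of an $\frac{\eta}{3}$-net of $\T^\ell$ and an $\frac{\eta}{3(1+r)}$-net of $\mathbb S^{\ell-1}$, both of minimal cardinality. This shows that $G_r(\eta)\leq C_\eta(1+r)^{\ell-1}$ for a constant $C_\eta$ independent of $r$. Thus $\hp(\phi)=\ell-1$, and equality holds in Theorem~\ref{thm:main}.
\end{exm}

\end{document}
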